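# Global well-posedness for the three-dimensional primitive equations in an infinite layer with non-decaying initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the viscous primitive equations, with rotation and temperature, in the layer $\mathbb R^2\times(0,1)$ between stress-free walls, for data which neither decay nor are periodic. For such data Giga, Gries, Hieber, Hussein and Kashiwabara solved the isothermal problem locally in time. Their global theorem requires periodicity, and we remove this hypothesis. Every uniformly locally square integrable velocity and every bounded temperature generate a global solution which is smooth and bounded at positive times. For Lipschitz data the solution is unique. The proof localizes the chain of estimates of Cao and Titi, in the order used by Hittmeir, Klein, Li and Titi for moist air, and rests on an energy estimate over columns whose width grows with time. That estimate also gives global weak solutions with non-decaying data for the three-dimensional Navier–Stokes equations in the same layer.

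## 1. Introduction

The primitive equations describe the large-scale motion of the atmosphere and the ocean. Their analysis goes back to Lions, Temam and Wang [19]. Global strong solvability in three dimensions was proved by Cao and Titi [4]; see also [9, 13, 14]. Hittmeir, Klein, Li and Titi [10] extended it to a moist atmosphere with phase changes. All these results concern flows of finite energy, and the total dissipation appears in the exponent of the resulting bounds. The recent bound of Kashiwabara [12], for instance, contains the factor $\exp(C\|v_0\|_{L^2}^2)$. Such bounds say nothing about a flow which fills an unbounded layer with a positive energy density.

Such flows were considered by Giga, Gries, Hieber, Hussein and Kashiwabara [6], the work closest to ours. They constructed a unique local solution in the infinite layer for non-decaying data, including all bounded uniformly continuous velocities. They continued it globally under the additional assumption that the data are horizontally periodic. To our knowledge, global existence without this assumption has remained open.

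For the planar Navier–Stokes equations the corresponding question was answered by Giga, Matsui and Sawada [7], with better growth bounds in [5, 21]. These proofs use the maximum principle for the vorticity. It is not available here, because the vorticity of the vertically averaged flow is forced by the Reynolds stress of the remaining part. For the Navier–Stokes equations in $\mathbb R^3$, global weak solutions are known when the data or their oscillation decay in a suitable sense [1, 15, 16]. Zelik [20] treated cylinders with one unbounded direction.

Here we prove global existence without decay, periodicity or smallness. From [10] we take the plan of the proof. The temperature is bounded first, by a maximum principle for an unknown in which the vertical velocity drops out of the source. The energy comes next. The $L^6$ norm of the velocity is then controlled through the two-dimensional nature of the pressure, as in [4]. The vertical derivative is estimated before the horizontal ones. Our contribution is to carry out this plan with constants which do not depend on the horizontal extent of the flow.

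### 1.1. Governing equations

Let $\Omega=\mathbb R^2\times(0,1)$, with coordinates $(x,z)$. We consider

$$\partial_tv+(v\cdot\nabla_h)v+w\partial_zv+fv^\perp+\nabla_hp=\Delta v,\tag{1.1}$$
$$\partial_zp=\theta,\qquad \nabla_h\cdot v+\partial_zw=0,\tag{1.2}$$
$$\partial_t\theta+v\cdot\nabla_h\theta+w\partial_z\theta+Nw=\kappa\Delta\theta,\tag{1.3}$$

with $\partial_zv=0$ and $w=\theta=0$ at $z=0,1$. The velocity is $u=(v,w)$, and $v^\perp=(-v_2,v_1)$. The unknown $\theta$ is the deviation of the temperature from the profile $Nz$. The constants $f,N\in\mathbb R$ and $\kappa>0$ are arbitrary, so heating from below is included.

We extend $v$ evenly and $w,\theta$ oddly to functions of period $2$ in $z$. These parities encode the boundary conditions and are assumed throughout.

### 1.2. The pressure at infinity

Write $\bar g=\int_0^1g\,dz$ and $\tilde g=g-\bar g$ for the barotropic and baroclinic parts of $g$. Then

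$$\nabla_h\cdot\bar v=0,\qquad w=-\int_0^z\nabla_h\cdot v\,dz'.$$

Define $\Phi$ by $\partial_z\Phi=\theta$ and $\bar\Phi=0$, and put $F=\overline{v\otimes v}$. Since $\bar v^\perp$ is a gradient, it can be absorbed in the pressure.

The pressure needs a normalization at infinity, for otherwise every function $v=a(t)$ would be a solution. We use the standard one, as in [6, 7], and write (1.1) as

$$\partial_tv+u\cdot\nabla v+f\tilde v^\perp+\nabla_h\Phi+\nabla_h\pi=\Delta v,\qquad \pi=\mathcal R_i\mathcal R_jF_{ij}.\tag{1.4}$$

Here $\mathcal R_j$ are the planar Riesz transforms. The precise meaning is as follows. If $\chi\in C_c^\infty(\mathbb R^2)$ equals $1$ on an open set, then on that set $\nabla_h\pi=\nabla_h\pi_1+\nabla_h\pi_2$, where

$$\pi_1=\mathcal R_i\mathcal R_j(\chi F_{ij}),\qquad \nabla_h\pi_2(x)=\int\nabla\mathcal K_{ij}(x-x')\,\big((1-\chi)F_{ij}\big)(x')\,dx'.\tag{1.5}$$

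The kernel $\mathcal K_{ij}$ of $\mathcal R_i\mathcal R_j$ satisfies $|\nabla\mathcal K_{ij}(x)|\le C|x|^{-3}$. Hence the integral converges, and the sum does not depend on $\chi$.

Section 2 states the results. Section 3 contains the local theory and the a priori estimates, and Section 4 completes the proofs. Auxiliary inequalities are collected in the Appendix.

## 2. Formulation of the problem and main results

For $y\in\mathbb R^2$ and $R>0$ let

$$Q_R(y)=y+(-R/2,R/2)^2,\qquad \Omega_R(y)=Q_R(y)\times(0,1).$$

The space $L^r_{ul}$ has the norm $\|g\|_{r,ul}=\sup_y\|g\|_{L^r(\Omega_1(y))}$. Convergence in $L^2_{loc}$ means convergence in every $L^2(\Omega_R(0))$. We write $C^\sigma$ for the global Hölder spaces of the extended functions, with the convention $C^k=W^{k,\infty}$ for integers $k$. Set

$$X=\{(v,\theta)\in C^1:\ v\text{ even},\ \theta\text{ odd},\ \nabla_h\cdot\bar v=0\}.$$

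A solution of (1.3)–(1.4) with $\nabla_h\cdot\bar v=0$ is called *regular* on a time interval $I$ if it is smooth and it and all its derivatives are bounded on $I'\times\Omega$, for every compact $I'\subset I$.

**Theorem 1.** *Let $v_0\in L^2_{ul}$ with $\nabla_h\cdot\bar v_0=0$, and let $\theta_0\in L^\infty$. Put $U=1+\|v_0\|_{2,ul}$ and $\Theta=\|\theta_0\|_{L^\infty}+2|N|$.*

*(i) There is a regular solution on $(0,\infty)$ which tends to $(v_0,\theta_0)$ in $L^2_{loc}$ as $t\to0$. It satisfies $|\theta|\le\Theta$ and, for every $T>0$,*

$$\sup_y\Big(\sup_{0<t\le T}\int_{\Omega_1(y)}|v|^2+\int_0^T\!\!\int_{\Omega_1(y)}|\nabla v|^2\Big)\le CE_0e^{CE_0^2T},\qquad E_0=U^2+\Theta^2T,\tag{2.1}$$

*with an absolute constant $C$. For $0<\tau<T$, the solution and each of its derivatives are bounded on $[\tau,T]\times\Omega$ in terms of $\tau,T,U,\Theta,f,N,\kappa$ and the order of the derivative.*

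*(ii) If $(v_0,\theta_0)\in X$, then exactly one solution as in (i) belongs to $L^\infty(0,T;X)$ for all $T$.*

*(iii) Every regular solution on an interval $(0,T)$ has a unique regular extension to $(0,\infty)$.*

We next recall the local theorem of [6, Section 2], which concerns the case $f=N=0$, $\theta=0$. Let $L^\infty(L^1)=L^\infty(\mathbb R^2;L^1(0,1))$, and define $BUC(L^1)$ in the same way. There is $\varepsilon_0>0$ with the following property. Suppose that

$$v_0=a_1+a_2,\qquad a_1\in BUC(L^1),\qquad \|a_2\|_{L^\infty(L^1)}<\varepsilon_0,\qquad \nabla_h\cdot\bar a_1=\nabla_h\cdot\bar a_2=0.\tag{2.2}$$

Then there is a unique local mild solution $v\in C((0,T);BUC(L^1))$ with

$$\limsup_{t\to0}\,t^{1/2}\|\nabla v(t)\|_{L^\infty(L^1)}\le C\|a_2\|_{L^\infty(L^1)}.$$

**Corollary 1.** *For every $v_0$ satisfying (2.2), periodic or not, this solution extends uniquely to a regular solution on $(0,\infty)$.*

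The energy estimate behind (2.1) does not use the hydrostatic balance, and it has the following by-product.

**Theorem 2.** *Let $u_0=(v_0,w_0)\in L^2_{ul}$ be divergence free, with $v_0$ even and $w_0$ odd in $z$. Then the Navier–Stokes equations*

$$\partial_tu+u\cdot\nabla u+\nabla p=\Delta u,\qquad \nabla\cdot u=0,$$

*have a global weak solution with the same parities and with $p\in L^{3/2}_{loc}$. It satisfies the local energy inequality and tends to $u_0$ in $L^2_{loc}$ as $t\to0$. The bound (2.1) holds for $u$, with $E_0=(1+\|u_0\|_{2,ul})^2$.*

**Remark 1.** If data in $X$ are periodic in $x$, then so is the solution, by uniqueness. Theorem 1 then gives bounds which are independent of the period. We do not claim uniqueness for general data in $L^2_{ul}$. Even in the periodic setting, uniqueness for $L^2$ data was obtained only recently in two dimensions [17]; see [18] for earlier three-dimensional results. We also claim no bound uniform in time, and we do not treat a no-slip bottom.

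We comment on the proof. Energy estimates on large balls, with the pressure split as in (1.5), are due to Lemarié-Rieusset [16]; see also [11]. Choosing the radius according to the time interval is an idea we take from Zelik [21]. At any fixed radius these estimates hold only for a short time. Two observations allow us to continue them.

First, in a layer of finite depth, the time for which the mean energy over columns of width $R$ stays under control does not shrink as $R\to\infty$. In $\mathbb R^3$ the same computation gives a time of order $R^{-2}$.

Second, control at width $\ell$ makes the flux into a column of width $R$ small, of relative size $\ell/R$. We can therefore enlarge the columns after each time step and recover the initial bound on the mean energy.

A separate difficulty appears in the $L^6$ estimate. Its Gronwall coefficient is the local dissipation, which is integrable in time for each column, while its supremum over all columns need not be. We avoid this supremum by commuting the cutoff with the Riesz transforms. The neighbouring columns then enter only through lower order terms, which we control by passing through $L^3$.

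## 3. Lipschitz data: local existence and a priori estimates

We use the integral equations

$$v(t)=e^{t\Delta}v_0-\int_0^te^{(t-s)\Delta}\big(u\cdot\nabla v+f\tilde v^\perp+\nabla_h\Phi+\nabla_h\pi\big)\,ds,\tag{3.1}$$
$$\theta(t)=e^{\kappa t\Delta}\theta_0-\int_0^te^{\kappa(t-s)\Delta}\big(u\cdot\nabla\theta+Nw\big)\,ds.\tag{3.2}$$

The pressure term is given by the integrable kernel of Lemma 1. For smooth $F$ with bounded derivatives this agrees with (1.5), as one sees by truncating $F$. A regular solution satisfies (3.1)–(3.2) from any starting time in its interval, because bounded solutions of the heat equation are unique.

**Proposition 1.** *For $(v_0,\theta_0)\in X$ there is $T_0>0$, depending only on the parameters and on a bound for the norm of the data, such that (3.1)–(3.2) has a unique solution in $L^\infty(0,T_0;X)$. It is regular on $(0,T_0]$. Its derivatives on $[\tau,T_0]$ are bounded in terms of $\tau$ and the same quantities.*

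*Proof.* Let $\sigma\ge0$ and $(v,\theta)\in C^{\sigma+1}$. Then $w\in C^\sigma$ and $F\in C^{\sigma+1}$, and all source terms other than $\nabla_h\pi$ lie in $C^\sigma$. Each term is linear or quadratic in $(v,\theta)$. By Lemma 1, the integrands in (3.1)–(3.2) are bounded in $C^{\sigma+3/2}$ by

$$C(t-s)^{-3/4}\big(1+\|(v,\theta)(s)\|_{C^{\sigma+1}}\big)^2.$$

With $\sigma=0$, this bound and its analogue for differences give existence and uniqueness by contraction. The parities are preserved. So is the constraint on $\bar v$, because the vertical mean of the source in (3.1) is the divergence-free field $\nabla_h\cdot F+\nabla_h\pi$. Restarting at later times with $\sigma=0,\frac12,1,\dots$ bounds all spatial derivatives. The equations then bound the time derivatives. ∎

The solution extends to a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, its norm in $X$ tends to infinity as $t\to T_{\max}$.

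**Assumption 1.** *$(v,\theta)$ is this solution, and $U\ge1+\|v_0\|_{2,ul}$, $\Theta\ge\|\theta_0\|_{L^\infty}+2|N|$. We fix $0<\tau<T$ and a time $T_1\le T$ with $T_1<T_{\max}$. All estimates are made on $[0,T_1]$.*

In the rest of this section $C$ denotes absolute constants. The letter $K$ denotes constants depending only on $\tau,T,U,\Theta,f,N,\kappa$. In particular, $K$ does not depend on $T_1$, on the centre $y$ of a column, or on the Lipschitz norm of the data.

**Proposition 2.** *Under Assumption 1, $|\theta|\le\Theta$ and $|\Phi|\le\Theta$.*

*Proof.* The function $b=\theta+Nz$ is bounded and solves $\partial_tb+u\cdot\nabla b=\kappa\Delta b$ in $\Omega$, with bounded drift and boundary values $0$ and $N$. The maximum principle gives $|b|\le\|\theta_0\|_{L^\infty}+|N|$, and hence $|\theta|\le\Theta$. The bound on $\Phi$ follows from $\partial_z\Phi=\theta$ and $\bar\Phi=0$. ∎

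For positive integers $R$ define

$$e_R(t)=\sup_yR^{-2}\int_{\Omega_R(y)}|v(t)|^2,\qquad A_R(s,t)=\sup_{[s,t]}e_R+\sup_yR^{-2}\int_s^t\!\!\int_{\Omega_R(y)}|\nabla v|^2.$$

If $\ell$ divides $R$, tiling gives $e_R\le e_\ell$. The function $t\mapsto A_R(s,t)$ is continuous, since $v$ is continuous in time with values in $L^\infty$ and $\nabla v$ is bounded.

Fix smooth cutoffs $\varphi_0,\chi_0$ with values in $[0,1]$. We require $\varphi_0=1$ on $Q_1(0)$ with support in $Q_2(0)$, and $\chi_0=1$ on $Q_3(0)$ with support in $Q_4(0)$.

**Proposition 3 (Energy flux).** *Let Assumption 1 hold. Let $0\le s_0\le\dots\le s_n\le T_1$, with $s_{k+1}-s_k\le\delta\le1$. Let $\ell_0,\dots,\ell_{n-1}$ be divisors of $R$, and put $a_k=A_{\ell_k}(s_k,s_{k+1})$. Then*

$$A_R(s_0,s_n)\le C_0\Big(e_R(s_0)+\Theta^2T+\delta^{1/4}\sum_{k<n}\frac{\ell_k}{R}\big(a_k+a_k^{3/2}\big)\Big),\tag{3.3}$$

*where $C_0\ge1$ is an absolute constant.*

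*Proof.* Let $\varphi=\varphi_0((x-y)/R)$ and $\chi=\chi_0((x-y)/R)$. Multiply (1.4) by $2\varphi^2v$ and integrate over $\Omega$. The Coriolis term vanishes, because $\tilde v^\perp\cdot v=\tilde v^\perp\cdot\bar v$ has zero vertical mean. The vertical velocity does not appear, because $\varphi$ is independent of $z$. For any $c=c(t)$ we get

$$\frac d{dt}\int\varphi^2|v|^2+2\int\varphi^2|\nabla v|^2=\int|v|^2\big(\Delta_h\varphi^2+v\cdot\nabla_h\varphi^2\big)+2\int(\pi-c)\,\bar v\cdot\nabla_h\varphi^2+2\int\Phi\,\nabla_h\cdot(\varphi^2v).$$

By Proposition 2, the last term is at most $\int\varphi^2|\nabla v|^2+C\Theta^2R^2+Ce_R$.

Split $\pi$ by (1.5). The Calderón–Zygmund inequality gives $\|\pi_1\|_{L^{3/2}}\le C\|v\|^2_{L^3(\Omega_{4R}(y))}$. Summing over squares of side $R$, we find on $Q_{2R}(y)$ that

$$|\nabla_h\pi_2|\le C\sum_{k\in\mathbb Z^2\setminus\{0\}}(R|k|)^{-3}R^2e_R\le Ce_R/R.\tag{3.4}$$

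Thus $|\pi_2-c|\le Ce_R$ there, for a suitable $c$. Altogether,

$$\frac d{dt}\,\frac1{R^2}\int\varphi^2|v|^2+\frac1{R^2}\int\varphi^2|\nabla v|^2\le C\Big(\Theta^2+\frac{e_R+e_R^{3/2}}R+\frac1{R^3}\int_{\Omega_{4R}(y)}|v|^3\Big).\tag{3.5}$$

On a unit cube we have

$$\int|v|^3\le C\Big(\int|v|^2\Big)^{3/4}\Big(\int|v|^2+|\nabla v|^2\Big)^{3/4}.$$

For nonnegative numbers, $\sum_j(\alpha_j\beta_j)^{3/4}\le(\sum_j\alpha_j)^{3/4}(\sum_j\beta_j)^{3/4}$. Hence the same inequality holds on every column of integer width, with the same constant. Hölder's inequality in time now gives

$$\int_{s_k}^{s_{k+1}}\!\!\int_{\Omega_{\ell_k}(y')}|v|^3\le C\delta^{1/4}\ell_k^3a_k^{3/2}$$

for every $y'$. The column $\Omega_{4R}(y)$ is tiled by $(4R/\ell_k)^2$ such columns, so

$$\frac1{R^3}\int_{s_k}^{s_{k+1}}\!\!\int_{\Omega_{4R}(y)}|v|^3\le C\delta^{1/4}\frac{\ell_k}R\,a_k^{3/2}.\tag{3.6}$$

Moreover, $e_R\le a_k$ on $[s_k,s_{k+1}]$, and $R^{-2}\int\varphi^2|v(s_0)|^2\le4e_R(s_0)$. Integrating (3.5) and taking suprema proves (3.3). ∎

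We use (3.3) in two ways. With $\ell_k=R$ it gives a time step which is independent of the width. With $\ell_k\ll R$ it restores the bound on the mean energy.

**Proposition 4 (Energy estimate).** *Under Assumption 1,*

$$A_1(0,T_1)\le CE_0e^{CE_0^2T},\qquad \sup_y\int_0^{T_1}\!\!\int_{\Omega_1(y)}|\nabla\theta|^2\le K,$$

*where $E_0=U^2+\Theta^2T$.*

*Proof.* Put $E=2C_0E_0$ and $E_1=4C_0E$. Define $\delta$ by

$$\delta^{1/4}\big(E_1+E_1^{3/2}\big)=E.$$

Then $\delta\le1$ and $1/\delta\le CE_0^2$. Fix an absolute integer $\lambda\ge2C_0+1$, and let $t_n=\min(n\delta,T_1)$. We show by induction that

$$A_{\lambda^n}(0,t_n)\le E,\qquad A_{\lambda^n}(t_n,t_{n+1})\le E_1.\tag{3.7}$$

Suppose that the second inequality holds for all indices $k<n$; for $n=0$ there is nothing to assume. Apply (3.3) with $R=\lambda^n$, $s_k=t_k$ and $\ell_k=\lambda^k$. Since $e_R(0)\le U^2$, we obtain

$$A_R(0,t_n)\le C_0E_0+C_0E\sum_{k<n}\lambda^{k-n}\le\frac E2+\frac{C_0E}{\lambda-1}\le E.$$

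This is the first inequality for the index $n$.

Next let $a(t)=A_R(t_n,t)$ for $t_n\le t\le t_{n+1}$. Then $a(t_n)\le E$. Applying (3.3) to the single interval $[t_n,t]$, with $\ell_0=R$, gives

$$a\le C_0\big(2E+\delta^{1/4}(a+a^{3/2})\big).$$

Hence $a\le E_1$ implies $a\le3C_0E<E_1$. By continuity, $a(t_{n+1})\le E_1$. This proves (3.7).

Take $n=\lceil T/\delta\rceil$. Then $t_n=T_1$, and

$$A_1(0,T_1)\le\lambda^{2n}A_{\lambda^n}(0,T_1)\le CE_0e^{CE_0^2T}.$$

For the temperature, (1.3) gives

$$\frac d{dt}\int\varphi^2\theta^2+2\kappa\int\varphi^2|\nabla\theta|^2=\int\theta^2\big(\kappa\Delta_h\varphi^2+v\cdot\nabla_h\varphi^2\big)-2N\int\varphi^2w\theta,\tag{3.8}$$

with $\varphi$ as in Proposition 3. For $R=1$, the right-hand side is at most $K(1+\|v\|_{H^1(\Omega_2(y))})$. Integration in time completes the proof. ∎

We turn to the higher integrability of the velocity. This is where the independence of $\pi$ from $z$ is essential.

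**Proposition 5.** *Under Assumption 1, $\|v(t)\|_{6,ul}\le K$ for $\tau\le t\le T_1$.*

*Proof.* Let $\varphi=\eta(t)\varphi_0(x-y)$ and $\chi=\chi_0(x-y)$, where $\eta$ is a smooth cutoff with values in $[0,1]$ and $\eta(0)=0$. Let $\mathcal S$ be the matrix operator $(\mathcal R_k\mathcal R_j)_{k,j}$. Then $\nabla_h\pi_1=\mathcal S\,\nabla_h\cdot(\chi F)$. The function $V=\varphi v$ solves

$$\partial_tV+u\cdot\nabla V-\Delta V+\mathcal S(\varphi\,\nabla_h\cdot F)=G,\tag{3.9}$$

where

$$G=(\partial_t\varphi+v\cdot\nabla_h\varphi-\Delta_h\varphi)v-2\nabla_h\varphi\cdot\nabla_hv-\varphi\big(f\tilde v^\perp+\nabla_h\Phi+\nabla_h\pi_2\big)-[\varphi,\mathcal S]\,\nabla_h\cdot(\chi F).$$

Let $I=\operatorname{supp}\eta\cap[0,T_1]$. By (3.4), Proposition 4 and Lemma 3,

$$\|G\|_{L^r((0,T_1)\times\Omega)}\le K\big(1+\|v\|^2_{L^{2r}(I\times\Omega_4(y))}\big),\qquad r\in\{\tfrac53,2\}.\tag{3.10}$$

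For $q\in\{3,6\}$ put

$$Y=\int|V|^q,\qquad D=\int|V|^{q-2}|\nabla V|^2,\qquad g=\int_{\Omega_2(y)}|\nabla v|^2.$$

Test (3.9) with $|V|^{q-2}V$. The transport term vanishes. We have

$$|\varphi\,\nabla_h\cdot F|\le C\,\overline{|V|\,|\nabla_hv|},$$

and the right-hand side is supported in $Q_2(y)$. Lemma 2 therefore bounds the pressure term by $C(gYD)^{1/2}$. Consequently,

$$Y'+D\le CgY+C\int|G|\,|V|^{q-1}.$$

The coefficient $g$ belongs to the single column $\Omega_2(y)$, and $\int_0^{T_1}g\le K$. Since $Y(0)=0$, Gronwall's inequality and Hölder's inequality give

$$Z:=\sup_{[0,T_1]}Y+\int_0^{T_1}D\le K\|G\|_{L^r_{t,x}}\|V\|^{q-1}_{L^{5q/3}_{t,x}},\qquad r=\frac{5q}{2q+3}.$$

Apply the embedding $L^\infty_tL^2\cap L^2_tH^1\subset L^{10/3}_{t,x}$ to $|V|^{q/2}$. It yields $\|V\|^q_{L^{5q/3}_{t,x}}\le KZ$. Hence

$$\sup_{[0,T_1]}\|V\|_{L^q}+\|V\|_{L^{5q/3}_{t,x}}\le K\|G\|_{L^r_{t,x}}.\tag{3.11}$$

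First take $q=3$, so that $r=5/3$, and let $\eta=1$ on $[\tau/2,T]$. The norm of $v$ in (3.10) is its $L^{10/3}$ norm, which Proposition 4 controls. Thus (3.11) bounds $v$ in $L^5((\tau/2,T_1)\times\Omega_1(y))$, uniformly in $y$.

Now take $q=6$, so that $r=2$. Let $\eta=0$ on $[0,\tau/2]$ and $\eta=1$ on $[\tau,T]$. The $L^4$ norm in (3.10) is controlled by the first step, and (3.11) gives the claim. ∎

The vertical derivative is estimated next. Its $L^4$ norm was used for a similar purpose in [12].

**Proposition 6.** *Under Assumption 1, $\|\partial_zv(t)\|_{4,ul}\le K$ for $\tau\le t\le T_1$.*

*Proof.* We may assume that $T_1\ge\tau$. The function $\zeta=\partial_zv$ vanishes at $z=0,1$ and solves

$$\partial_t\zeta+u\cdot\nabla\zeta-\Delta\zeta=-(\zeta\cdot\nabla_h)v+(\nabla_h\cdot v)\zeta-f\zeta^\perp-\nabla_h\theta.$$

Let $\rho(x)=\exp(-\sqrt{1+|x-y|^2})$. For $r\in\{2,4\}$ put

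$$Y_r=\int\rho^{r/2}|\zeta|^r,\qquad D_r=\int\rho^{r/2}|\zeta|^{r-2}|\nabla\zeta|^2.$$

The first two derivatives of $\rho^{r/2}$ are bounded by $C\rho^{r/2}$. Test the equation with $\rho^{r/2}|\zeta|^{r-2}\zeta$, and integrate by parts horizontally in the terms containing $\nabla_hv$ and $\nabla_h\theta$. This gives

$$\frac1rY_r'+D_r\le C\int\rho^{r/2}\Big((1+|v|)|\zeta|^r+|v||\zeta|^{r-1}|\nabla\zeta|+\Theta|\zeta|^{r-2}(|\zeta|+|\nabla\zeta|)\Big).$$

By Young's inequality, the right-hand side is at most

$$\frac12D_r+K(1+Y_r)+C\int\rho^{r/2}|v|^2|\zeta|^r.$$

Let $h=|\zeta|^{r/2}$ and $t\ge\tau/4$. By Proposition 5, applied with $\tau/4$, on each unit cube we have

$$\int|v|^2h^2\le\|v\|_{L^6}^2\|h\|_{L^3}^2\le K\|h\|_{L^2}\|h\|_{H^1}.$$

The weight is comparable to a constant on each cube. Summation therefore gives $\int\rho^{r/2}|v|^2|\zeta|^r\le KY_r^{1/2}(Y_r+D_r)^{1/2}$. We conclude that

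$$Y_r'+\tfrac12D_r\le K(1+Y_r)\qquad\text{on }[\tau/4,T_1].\tag{3.12}$$

Proposition 4 gives $\int_0^{T_1}Y_2\le K$. Hence $Y_2(s_1)\le K$ for some $s_1\in(\tau/4,\tau/2)$. By (3.12) with $r=2$, we have $\int_{s_1}^{T_1}(Y_2+D_2)\le K$. So there is $s_2\in(\tau/2,\tau)$ with $(Y_2+D_2)(s_2)\le K$.

Sobolev's inequality for $\rho^{1/2}\zeta$ gives $Y_4(s_2)\le K$. Then (3.12) with $r=4$ gives $Y_4\le K$ on $[\tau,T_1]$. The times $s_1,s_2$ depend on $y$, but the bounds do not. ∎

With these bounds, the equations for the remaining derivatives can be treated as linear ones.

**Proposition 7.** *Under Assumption 1, $\|(v,\theta)(t)\|_{C^1}\le K$ for $\tau\le t\le T_1$.*

*Proof.* Put $m=\|v\|_{C^1}+\|\theta\|_{C^{1/2}}$ and $t_0=\tau/2$. We have $\|u\|_{L^\infty}\le Cm$. By Propositions 2, 5 and 6, applied with $\tau/2$, for $t\ge t_0$ we also have

$$\|u\cdot\nabla v\|_{4,ul}+\|F\|_{4,ul}+\|\nabla_hF\|_{4,ul}\le Km,\qquad \|u\theta\|_{L^\infty}+\|\Phi\|_{C^{1/2}}\le Km.$$

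Use (3.1)–(3.2) from the time $t_0$, and write $u\cdot\nabla\theta=\nabla\cdot(u\theta)$. Lemma 1 gives

$$m(t)\le K(t-t_0)^{-7/8}+K\int_{t_0}^t(t-s)^{-7/8}m(s)\,ds.$$

By Lemma 4, $m\le K$ for $t\ge t_1:=3\tau/4$. In particular $u$ is bounded there. Equation (3.2), started at $t_1$, now gives

$$\|\theta(t)\|_{C^1}\le K(t-t_1)^{-1/2}+K\int_{t_1}^t(t-s)^{-1/2}\|\theta(s)\|_{C^1}\,ds.$$

A second application of Lemma 4 finishes the proof. ∎

**Corollary 2.** *For data in $X$ we have $T_{\max}=\infty$, and the solution satisfies all the bounds in Theorem 1 (i).*

*Proof.* If $T_{\max}<\infty$, take $T=T_{\max}$ and $\tau=T/2$, and let $T_1\to T_{\max}$. Proposition 7 contradicts the blow-up of the norm. The bounds follow from Propositions 2, 4 and 7, together with the smoothing statement in Proposition 1. ∎

## 4. Global existence and uniqueness

*Proof of Theorem 1.* **Existence.** Convolve the extended data with a nonnegative mollifier which is even in $z$. This gives $(v_0^n,\theta_0^n)\in X$ converging to $(v_0,\theta_0)$ in $L^2_{loc}$, with no larger $L^2_{ul}$ and $L^\infty$ norms. Corollary 2 provides global solutions $(v^n,\theta^n)$ with bounds uniform in $n$.

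A subsequence converges locally uniformly on $(0,\infty)\times\overline\Omega$, together with all derivatives. By (1.5) and dominated convergence, the pressure gradients converge as well. The limit is a regular solution on $(0,\infty)$, and it inherits the bounds.

It remains to check the initial condition. Let $\psi\in C_c^\infty(\Omega;\mathbb R^2)$. Since $|\mathcal R_i\mathcal R_j\nabla_h\cdot\bar\psi|\le C_\psi(1+|x|)^{-3}$, we have

$$\Big|\int\nabla_h\pi^n\cdot\psi\Big|\le C_\psi\|v^n\|_{2,ul}^2.$$

By Proposition 4, the products $u^n\otimes v^n$ and $u^n\theta^n$, and also $w^n$, are bounded in $L^2(0,1;L^1_{loc})$. The equations therefore give

$$\Big|\int(v^n(t)-v_0^n)\cdot\psi\Big|\le K_\psi t^{1/2},\qquad t\le1,$$

and likewise for $\theta^n$. Thus $(v,\theta)(t)\to(v_0,\theta_0)$ weakly in $L^2_{loc}$.

Now let $\varphi=\varphi_0(x/R)$. From (3.5), (3.6) with $\ell_k=1$, and (3.8), we get

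$$\int\varphi^2\big(|v^n(t)|^2+|\theta^n(t)|^2\big)\le\int\varphi^2\big(|v_0^n|^2+|\theta_0^n|^2\big)+K_Rt^{1/4},\qquad t\le1.$$

Letting $n\to\infty$ and then $t\to0$ shows that the convergence is strong. This proves (i).

**Uniqueness and continuation.** For data in $X$, existence in $L^\infty(0,T;X)$ is Corollary 2. Any other solution as in (ii) satisfies (3.1)–(3.2) from every positive time. By dominated convergence it also satisfies them from time zero. Proposition 1 then gives uniqueness.

For (iii), a regular solution belongs to $X$ at each positive time. It therefore coincides from that time on with the global solution of Corollary 2. ∎

*Proof of Corollary 1.* By the result recalled in Section 2, there is $t_1>0$ such that $v$ and $\nabla v$ are bounded in $L^\infty(L^1)$ on $[t_0,t_1]$, for every $t_0\in(0,t_1)$. Integrating in $z$, we see that $v$ and $w$ are bounded there. The mild formulation of [6] is (3.1) with $u\cdot\nabla v=\nabla\cdot(u\otimes v)$. We apply it three times, each time from a slightly later starting time.

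First, $u\otimes v$ is bounded, so Lemma 1 bounds $v$ in $C^{1/2}$.

Second, let $\Psi=\int_0^z\tilde v\,dz'$. Taking the baroclinic part and the vertical primitive commutes with the heat semigroup and removes the pressure. Hence $\Psi$ solves the heat equation with source

$$-wv-\int_0^z\nabla_h\cdot(v\otimes v-F)\,dz'.$$

This source is bounded, because $v\in L^\infty$ and $\nabla v\in L^\infty(L^1)$. So $\Psi$ is bounded in $C^{3/2}$, and $w=-\nabla_h\cdot\Psi$ is bounded in $C^{1/2}$.

Third, $u\otimes v$ is now bounded in $C^{1/2}$, so Lemma 1 bounds $v$ in $C^1$.

Since $t_0$ is arbitrary, Proposition 1 shows that $v$ is regular on $(0,t_1)$. Theorem 1 (iii) now applies. ∎

*Proof of Theorem 2.* Let $j_\varepsilon$, $\varepsilon\le\frac12$, be a nonnegative mollifier which is even in $z$ and supported in the ball of radius $\varepsilon$. Consider Leray's regularization

$$\partial_tu+b\cdot\nabla u+\nabla p=\Delta u,\qquad b=j_\varepsilon*u,\qquad p=\mathcal R_i\mathcal R_j(b_iu_j),\qquad u(0)=j_\varepsilon*u_0.$$

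In this proof the $\mathcal R_j$ are the Riesz transforms of $\mathbb R^2\times(\mathbb R/2\mathbb Z)$. The operators $\mathcal R_i\mathcal R_j$ are bounded on $L^{3/2}$. The kernel of $\nabla\mathcal R_i\mathcal R_j$ is the vertical periodization of a function homogeneous of degree $-4$. It is therefore $O(|x|^{-3})$ for $|x|\ge\frac12$, and the splitting (1.5) remains valid.

The kernel of $e^{t\Delta}\nabla\mathcal R_i\mathcal R_j$ has $L^1$ norm $O(t^{-1/2})$. As in Proposition 1, we obtain a local regular solution by contraction in $L^\infty$. Since $\|b\|_{L^\infty}\le C_\varepsilon\|u\|_{2,ul}$, Lemma 4 continues it as long as $\|u\|_{2,ul}$ stays bounded.

The local energy identity reads

$$\frac d{dt}\int\varphi^2|u|^2+2\int\varphi^2|\nabla u|^2=\int|u|^2\big(\Delta\varphi^2+b\cdot\nabla\varphi^2\big)+2\int(p-c)\,u\cdot\nabla\varphi^2.$$

Mollification does not increase $e_R$, and $\|b\|_{L^3(\Omega_{4R}(y))}\le\|u\|_{L^3(\Omega_{5R}(y))}$. Hence (3.4) holds for the full gradient of the far part $p_2$ of the pressure. Likewise (3.5) holds with $\Theta=0$ and with $\Omega_{5R}$ in place of $\Omega_{4R}$. The proofs of Proposition 3 and of the first bound in Proposition 4 then apply without further change. So the solutions $u^\varepsilon$ are global and satisfy (2.1) uniformly in $\varepsilon$.

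Normalize $p^\varepsilon$ to have zero mean over $\Omega_1(0)$. Then $u^\varepsilon$ is bounded in $L^{10/3}_{loc}$ and $p^\varepsilon$ in $L^{3/2}_{loc}$, up to $t=0$. The equation bounds $\partial_tu^\varepsilon$ in $L^{3/2}(0,T;W^{-1,3/2}_{loc})$. By the Aubin–Lions lemma, along a subsequence $u^\varepsilon$ and $b^\varepsilon$ converge in $L^3_{loc}$ to the same limit $u$. Moreover, $u^\varepsilon(t)\to u(t)$ weakly in $L^2_{loc}$ for every $t$.

The near parts of the pressure converge in $L^{3/2}$ by the Calderón–Zygmund inequality. The far parts converge locally in $L^{3/2}$ because the tails of the integral in (1.5) are uniformly small. We can thus pass to the limit in the equations and, by lower semicontinuity, in the local energy balance. The initial condition follows as in the proof of Theorem 1. ∎

## 5. Appendix

**Lemma 1.** *Let $0<t\le T$ and $0\le\sigma\le\sigma'$. With constants depending on $T,\sigma,\sigma'$,*

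$$\|e^{t\Delta}g\|_{C^{\sigma'}}\le Ct^{-(\sigma'-\sigma)/2}\|g\|_{C^\sigma},\qquad \|e^{t\Delta}g\|_{C^1}\le Ct^{-7/8}\|g\|_{4,ul}.$$

*If $g$ is independent of $z$ and $\Gamma_t=e^{t\Delta}\nabla_h\mathcal R_i\mathcal R_j$, then*

$$\|\Gamma_tg\|_{C^{\sigma'}}\le Ct^{-(1+\sigma'-\sigma)/2}\|g\|_{C^\sigma},\qquad \|\Gamma_tg\|_{L^\infty}\le Ct^{-3/4}\|g\|_{4,ul}.$$

*Proof.* The first estimate is classical. The kernel of $\Gamma_t$ is the gradient of the planar Oseen kernel and is bounded by $C(\sqrt t+|x|)^{-3}$; see [16]. Its $L^1$ norm is $O(t^{-1/2})$, so the third estimate follows from $\Gamma_t=e^{t\Delta/2}\Gamma_{t/2}$.

For the other two estimates, apply Hölder's inequality on unit cells. The $L^{4/3}$ norms of the kernels over the cells sum to $O(t^{-7/8})$ for $e^{t\Delta}$ and $\nabla e^{t\Delta}$, and to $O(t^{-3/4})$ for $\Gamma_t$. ∎

The next inequality is a form of the pressure estimate in [3, Proposition 3.1]; see also [12].

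**Lemma 2.** *Let $q>2$, let $V$ be smooth with compact horizontal support, and let $a\in L^2(\Omega)$. Suppose that the planar vector field $H$ satisfies $|H|\le\overline{|V||a|}$. Then*

$$\int_\Omega|\mathcal SH|\,|V|^{q-1}\le C_q\|a\|_{L^2}\,Y^{1/2}D^{1/2},\qquad Y=\int|V|^q,\quad D=\int|V|^{q-2}|\nabla V|^2.$$

*Proof.* Let $h=(\overline{|V|^q})^{1/2}$. Then $\|h\|_{L^2(\mathbb R^2)}^2=Y$. The Cauchy–Schwarz inequality in $z$ gives $\|\nabla_hh\|_{L^2}^2\le C_qD$ and $|H|\le h^{2/q}(\overline{|a|^2})^{1/2}$. By the Calderón–Zygmund and Hölder inequalities,

$$\|\mathcal SH\|_{L^{2q/(q+2)}}\le C_qY^{1/q}\|a\|_{L^2}.$$

Also $\overline{|V|^{q-1}}\le h^{2(q-1)/q}$. The planar Gagliardo–Nirenberg inequality, with exponent $4(q-1)/(q-2)$, yields

$$\big\|\overline{|V|^{q-1}}\big\|_{L^{2q/(q-2)}}\le C_q\|h\|_{L^2}^{(q-2)/q}\|\nabla_hh\|_{L^2}\le C_qY^{1/2-1/q}D^{1/2}.$$

The two Lebesgue exponents are conjugate, and the claim follows. ∎

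**Lemma 3 (Calderón [2]).** *For $1<r<\infty$ and $\varphi,g\in C_c^\infty(\mathbb R^2)$,*

$$\|[\varphi,\mathcal R_i\mathcal R_j]\,\partial_kg\|_{L^r}\le C_r\|\nabla\varphi\|_{L^\infty}\|g\|_{L^r}.$$

**Lemma 4 (see [8, Section 7.1]).** *Let $0\le\gamma<1$ and $t_1-t_0\le T$. Suppose that a bounded measurable function $m\ge0$ satisfies*

$$m(t)\le K(t-t_0)^{-\gamma}+K\int_{t_0}^t(t-s)^{-\gamma}m(s)\,ds,\qquad t_0<t\le t_1.$$

*Then $m(t)\le K'(t-t_0)^{-\gamma}$, where $K'$ depends only on $K$, $\gamma$ and $T$.*

## References

[1] Z. Bradshaw, T.-P. Tsai, Global existence, regularity, and uniqueness of infinite energy solutions to the Navier–Stokes equations, *Comm. Partial Differential Equations* 45 (2020).

[2] A. P. Calderón, Commutators of singular integral operators, *Proc. Nat. Acad. Sci. U.S.A.* 53 (1965).

[3] C. Cao, J. Li, E. S. Titi, Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion, *Comm. Pure Appl. Math.* 69 (2016).

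[4] C. Cao, E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, *Ann. of Math.* 166 (2007).

[5] T. Gallay, Infinite energy solutions of the two-dimensional Navier–Stokes equations, *Ann. Fac. Sci. Toulouse Math.* 26 (2017).

[6] Y. Giga, M. Gries, M. Hieber, A. Hussein, T. Kashiwabara, The primitive equations in the scaling invariant space $L^\infty(L^1)$, *J. Evol. Equ.* 21 (2021); arXiv:1710.04434.

[7] Y. Giga, S. Matsui, O. Sawada, Global existence of two-dimensional Navier–Stokes flow with nondecaying initial velocity, *J. Math. Fluid Mech.* 3 (2001).

[8] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[9] M. Hieber, T. Kashiwabara, Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces, *Arch. Ration. Mech. Anal.* 221 (2016).

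[10] S. Hittmeir, R. Klein, J. Li, E. S. Titi, Global well-posedness for the primitive equations coupled to nonlinear moisture dynamics with phase changes, *Nonlinearity* 33 (2020).

[11] H. Jia, V. Šverák, Minimal $L^3$-initial data for potential Navier–Stokes singularities, *SIAM J. Math. Anal.* 45 (2013).

[12] T. Kashiwabara, Single exponential $H^1$-upper bounds for the primitive equations, arXiv:2601.09183.

[13] G. M. Kobelkov, Existence of a solution "in the large" for the 3D large-scale ocean dynamics equations, *C. R. Math. Acad. Sci. Paris* 343 (2006).

[14] I. Kukavica, M. Ziane, On the regularity of the primitive equations of the ocean, *Nonlinearity* 20 (2007).

[15] H. Kwon, T.-P. Tsai, Global Navier–Stokes flows for non-decaying initial data with slowly decaying oscillation, *Comm. Math. Phys.* 375 (2020).

[16] P. G. Lemarié-Rieusset, *Recent Developments in the Navier–Stokes Problem*, Chapman & Hall/CRC, 2002.

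[17] J. Li, L. Liu, E. S. Titi, D. Wang, Uniqueness of Leray–Hopf weak solutions to the two-dimensional viscous primitive equations, arXiv:2610.11339.

[18] J. Li, E. S. Titi, Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data, *SIAM J. Math. Anal.* 49 (2017); arXiv:1512.00700.

[19] J.-L. Lions, R. Temam, S. Wang, On the equations of the large-scale ocean, *Nonlinearity* 5 (1992).

[20] S. Zelik, Weak spatially nondecaying solutions of 3D Navier–Stokes equations in cylindrical domains, in *Instability in Models Connected with Fluid Flows II*, Springer, 2008.

[21] S. Zelik, Infinite energy solutions for damped Navier–Stokes equations in $\mathbb R^2$, *J. Math. Fluid Mech.* 15 (2013).
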